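\documentclass[11pt, reqno, a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, urlcolor=blue, citecolor=red]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Bell non-locality of a pair of measurements]{Bell non-locality of a pair of measurements:\\ an exact criterion via balanced collections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two binary quantum measurements are incompatible exactly when they can be used to violate a Bell inequality. For three binary measurements this equivalence is known to fail. We settle the remaining case, that of two measurements with more outcomes. For a binary measurement and an arbitrary one, we give a complete list of Bell inequalities and turn it into finitely many semidefinite conditions, which are necessary and sufficient for the pair to be Bell-local. A qubit trine and a spin measurement of visibility $\mu$ along its axis are incompatible for all $\mu>0$, but violate a Bell inequality only for $\mu>1/\sqrt3$. It follows that, in every dimension, two binary measurements form the only scenario in which incompatibility and non-locality coincide. We also show that no fixed number of parties detects the incompatibility of all qubit pairs.
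\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A party to a Bell experiment who uses compatible measurements can never observe a violation, since the outcome of a joint measurement serves as a hidden variable. It is natural to ask whether compatibility is the only obstruction. Fix Alice's measurements, and call them \emph{Bell-local} if no shared state and no measurements of Bob produce non-local correlations. Must Bell-local measurements be compatible?

The first answer was positive. Wolf, P\'erez-Garc\'ia and Fern\'andez \cite{WPF} proved that any two incompatible \emph{binary} measurements violate the CHSH inequality. Incompatibility was later found to be equivalent, in full generality, to the weaker phenomenon of steering \cite{QVB,UMG}. For Bell non-locality, however, the equivalence breaks down when Alice has more settings. After a partial result in \cite{QBHB}, incompatible Bell-local families were constructed by Hirsch, Quintino and Brunner \cite{HQB} and by Bene and V\'ertesi \cite{BV}. The example of \cite{BV} has three binary qubit measurements. Recently, the exact threshold for three noisy Pauli measurements was found in \cite{OneSided}.

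These counterexamples have at least three settings. They do not decide the question for the basic object of the theory, a \emph{pair} of measurements:
\begin{center}
\emph{Can every incompatible pair of measurements violate a Bell inequality?}
\end{center}
It is known that two incompatible measurements may become compatible under all binary coarse-grainings \cite{HRS,RRW,HPU}. This rules out the CHSH inequality. A negative answer to the question must rule out every other inequality too, for any number of settings and outcomes on Bob's side.

We do this by solving exactly the case in which one of the two measurements is binary. The solution has two steps.
\begin{itemize}
\item We describe all Bell inequalities of the scenario. They are indexed by the \emph{balanced collections} of cooperative game theory \cite{Bondareva,Shapley}. When both of Alice's measurements are binary, only CHSH inequalities appear, in agreement with a theorem of Pironio \cite{Pironio}.
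\item We optimize each inequality over the state and over Bob's measurements. Bell-locality then becomes a finite family of matrix conditions, while compatibility asks for one additive solution to all of them.
\end{itemize}
The two requirements agree for two outcomes and already differ for three. So the answer to the question is negative in the smallest possible case: a qubit, with two and three outcomes.

Our starting point is to use the joint outcomes of Alice's measurements as the hidden variable, and then to treat Bob's settings one at a time. This idea goes back to Fine \cite{Fine}. It is developed in \cite{OneSided}, and by Zambrini Cruzeiro and Gisin \cite{ZCG}, who use it to study the number of settings in tight Bell inequalities. The other ingredients are the max-flow min-cut theorem and the Bondareva--Shapley theorem. The duality argument of our second step extends that of \cite{WPF}.

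Section \ref{sec:main} states the results. Section \ref{sec:comp} collects elementary facts on compatibility, and Section \ref{sec:balanced} recalls balanced collections. The Bell inequalities are derived in Section \ref{sec:bell} and the matrix criterion in Section \ref{sec:criterion}. Section \ref{sec:trine} treats the trine and classifies the scenarios in which the two notions agree. Section \ref{sec:weak} measures how far apart they can be, and Section \ref{sec:parties} deals with more than two parties.

\section{Main results}\label{sec:main}

We write $[k]=\{1,\dots,k\}$. A measurement on $\C^d$ is a POVM $A=(A_1,\dots,A_k)$: a tuple of positive semidefinite matrices with sum $I$. For $S\subseteq[k]$ we put $A_S=\sum_{a\in S}A_a$. A binary POVM $(B,I-B)$ is identified with its effect $B$.

\begin{definition}
A finite family of POVMs $(A^x)_x$ on $\C^d$ is \emph{Bell-local} if, for every Hilbert space $\mathcal K$, every state $\omega$ on $\C^d\otimes\mathcal K$ and every finite family of POVMs $(E^y)_y$ on $\mathcal K$, the probabilities
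$$p(a,b|x,y)=\Tr\big[\omega\,(A^x_a\otimes E^y_b)\big]$$
are \emph{local}, that is, a convex combination of products $p_A(a|x)\,p_B(b|y)$.
\end{definition}

A \emph{balanced weight} on $[k]$ is a family of numbers $\lambda_S\geq0$, indexed by the non-empty subsets of $[k]$, such that $\sum_{S\ni a}\lambda_S=1$ for every $a$. These weights form a polytope. Its vertices are the \emph{minimal} balanced weights. Our main theorem characterizes Bell-locality in terms of them.

\begin{theorem}\label{thm:criterion}
Let $A$ be a $k$-outcome POVM and $B$ a binary POVM on $\C^d$. The pair $(A,B)$ is Bell-local if and only if, for every minimal balanced weight $\lambda$ on $[k]$, there are Hermitian matrices $Z_S$, indexed by the support of $\lambda$, such that
\begin{equation}\label{eq:criterion}
Z_S\leq A_S,\qquad Z_S\leq B,\qquad \sum_S\lambda_SZ_S=B.
\end{equation}
If the pair is not Bell-local, a violation occurs on a pure state of $\C^d\otimes\C^d$, with at most $k$ binary projective measurements for Bob.
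\end{theorem}

The matrices $Z_S$ need not be positive, and they may depend on $\lambda$. We apply the theorem to the following qubit measurements. For $a\in[3]$ let
$$N_a=\cos(2\pi a/3)\,\sigma_X+\sin(2\pi a/3)\,\sigma_Y.$$
For $\eta,\mu\in[0,1]$ define the noisy trine and the noisy spin measurement
$$T^\eta_a=\frac{I+\eta N_a}{3},\qquad B^\mu=\frac{I+\mu\sigma_Z}{2}.$$

\begin{theorem}\label{thm:trine}
The pair $(T^\eta,B^\mu)$ is
\begin{enumerate}
\item compatible if and only if $\mu\leq\sqrt{1-\eta^2}$;
\item Bell-local if and only if $\mu\leq\frac13\big(\sqrt{1-\eta^2}+\sqrt{4-\eta^2}\big)$.
\end{enumerate}
The second threshold is strictly larger than the first for every $\eta>0$. In particular, $(T^1,B^\mu)$ is incompatible and Bell-local for $0<\mu\leq1/\sqrt3$.
\end{theorem}

This example shows that the theorem of \cite{WPF} extends to no other scenario.

\begin{theorem}\label{thm:classification}
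Let $d\geq2$, $N\geq2$ and $k_1,\dots,k_N\geq2$. The following are equivalent:
\begin{enumerate}
\item every Bell-local family of $N$ POVMs on $\C^d$, with $k_1,\dots,k_N$ outcomes, is compatible;
\item $N=2$ and $k_1=k_2=2$.
\end{enumerate}
\end{theorem}

To compare the two notions quantitatively, call $B$ \emph{$\mu$-weak} if $\|2B-I\|\leq\mu$. Let $\mu_{\rm c}(A)$ be the supremum of the $\mu\in[0,1]$ for which $A$ is compatible with every $\mu$-weak $B$. Define $\mu_{\rm loc}(A)$ in the same way, with Bell-locality in place of compatibility.

\begin{theorem}\label{thm:weak}
Let $A$ be a $k$-outcome POVM on $\C^d$.
\begin{enumerate}
\item $\mu_{\rm c}(A)>0$ if and only if every Hermitian matrix is a sum $\sum_aD_a$, with $D_a$ Hermitian and supported on the range of $A_a$.
\item $\mu_{\rm loc}(A)>0$ if and only if, for every $S\subseteq[k]$, at least one of $A_S$ and $I-A_S$ is invertible.
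\item $\mu_{\rm loc}(A)\geq1-\sqrt{2w}$, where $w=\max_S\big(\lambda_{\max}(A_S)-\lambda_{\min}(A_S)\big)$.
\end{enumerate}
There are POVMs with $\mu_{\rm c}(A)=0$ and $\mu_{\rm loc}(A)$ arbitrarily close to $1$.
\end{theorem}

Finally, Pl\'avala, G\"uhne and Quintino \cite{PGQ} proved that incompatible qubit measurements do become non-local when enough parties use them. Let $n(\mu)$ be the least $n$ for which some $n$-qubit state gives non-local correlations when every party has the two settings $T^1$ and $B^\mu$.

\begin{theorem}\label{thm:parties}
There is a constant $C$ such that, for all $0<\mu\leq1$,
$$\frac{\ln2}{\mu}<n(\mu)\leq\frac{C}{\mu^2}.$$
Hence no fixed number of parties detects every incompatible pair of qubit measurements.
\end{theorem}

\section{Compatible and Bell-local measurements}\label{sec:comp}

A family of POVMs is \emph{compatible} if its members are the marginals of a single POVM. A compatible family is Bell-local. When one of two measurements is binary, compatibility has the following forms.

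\begin{lemma}\label{lem:comp}
For a POVM $A$ and a binary POVM $B$, the following are equivalent:
\begin{enumerate}
\item $A$ and $B$ are compatible;
\item there are Hermitian $D_a$ with $-A_a\leq D_a\leq A_a$ and $\sum_aD_a=2B-I$;
\item there are Hermitian $G_a$ with $G_{[k]}=B$ such that $G_S\leq A_S$ and $G_S\leq B$ for all $S\subseteq[k]$, where $G_S=\sum_{a\in S}G_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
A joint POVM has the form $(G_a,A_a-G_a)_a$, with $0\leq G_a\leq A_a$ and $\sum_aG_a=B$. The substitution $D_a=2G_a-A_a$ turns this into (2). Such $G_a$ clearly satisfy (3). Conversely, (3) gives $G_a\leq A_a$ and $G_a=B-G_{[k]\setminus\{a\}}\geq0$.
\end{proof}

Thus compatibility means that one additive family $Z_S=G_S$ solves \eqref{eq:criterion} for all $\lambda$ at once. We shall use (2) together with a standard bound.

\begin{lemma}\label{lem:offdiag}
If $-K\leq D\leq K$, then $D$ is supported on the range of $K$, and
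$$|\langle e,Df\rangle|^2\leq\langle e,Ke\rangle\langle f,Kf\rangle\qquad\text{for all vectors }e,f.$$
\end{lemma}

\begin{proof}
Since $0\leq K+D\leq2K$, the kernel of $K$ lies in that of $D$. With inverses taken on the range of $K$, the matrix $X=K^{-1/2}DK^{-1/2}$ is a contraction, and $D=K^{1/2}XK^{1/2}$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{remark}\label{rem:stable}
Bell-locality is preserved if the family is replaced by measurements each of which is a classical post-processing of one of its members. It is also preserved if all the effects are replaced by their images under the adjoint of one quantum channel, because the channel can be absorbed in the shared state.
\end{remark}

\section{Balanced collections}\label{sec:balanced}

Let $u$ be a real function on the subsets of $[k]$. Its \emph{core} is the set of vectors $g\in\R^k$ such that
$$g([k])=u([k])\qquad\text{and}\qquad g(S)\leq u(S)\quad\text{for all }S\neq\emptyset,$$
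where $g(S)=\sum_{a\in S}g(a)$. We need the Bondareva--Shapley theorem \cite{Bondareva,Shapley}, whose short proof we recall.

\begin{proposition}\label{prop:BS}
The core of $u$ is non-empty if and only if $\sum_S\lambda_Su(S)\geq u([k])$ for every minimal balanced weight $\lambda$. Each such weight has at most $k$ non-zero entries.
\end{proposition}

\begin{proof}
Maximize $g([k])$ subject to $g(S)\leq u(S)$ for all $S\neq\emptyset$. This linear program is feasible, and its value is at most $u([k])$, with equality exactly when the core is non-empty. Its dual minimizes $\sum_S\lambda_Su(S)$ over the balanced weights, and the minimum is attained at a vertex. A vertex of a polytope defined by non-negativity and $k$ equations has at most $k$ non-zero entries.
\end{proof}

The indicator function of a partition of $[k]$ is a balanced weight. For small $k$ there is little else.

\begin{lemma}\label{lem:three}
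For $k=2$, every minimal balanced weight is a partition. For $k=3$, it is either a partition or the weight equal to $1/2$ on each two-element set.
\end{lemma}

\begin{proof}
Suppose that the support of a minimal weight $\lambda$ contains a partition $\pi$. Then $(\lambda-\varepsilon\pi)/(1-\varepsilon)$ is balanced for small $\varepsilon>0$, and extremality forces $\lambda=\pi$. For $k=2$ the support always contains a partition.

Let $k=3$, and suppose that the support contains no partition. Then it contains neither $[3]$ nor all three singletons, say $\lambda_{\{1\}}=0$. Hence $\lambda_{\{1,2\}}+\lambda_{\{1,3\}}=1$. If $\lambda_{\{2\}}>0$, then $\lambda_{\{1,3\}}=0$, so $\lambda_{\{1,2\}}=1$ and the element $2$ has total weight larger than $1$. Therefore $\lambda_{\{2\}}=0$, and likewise $\lambda_{\{3\}}=0$. The three balance equations now give the value $1/2$ on each pair.
\end{proof}

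\section{Bell inequalities with one binary setting}\label{sec:bell}

This section uses only the no-signalling conditions. Alice has a setting $A$ with outcome $a\in[k]$ and a setting $B$ with outcome $c\in\{0,1\}$. Bob has any finite number of settings $y$, each with finitely many outcomes $b$. For a no-signalling behaviour $p$, put
$$\alpha_{yb}(a)=p(a,b|A,y),\qquad\beta_{yb}=p(c=1,b|B,y).$$
The marginals $\alpha(a)=\sum_b\alpha_{yb}(a)$ and $\beta=\sum_b\beta_{yb}$ do not depend on $y$. Moreover $\beta_{yb}\leq\alpha_{yb}([k])$, because the right-hand side is the probability of $b$. Define
\begin{equation}\label{eq:u}
u(S)=\min_y\sum_b\min\{\alpha_{yb}(S),\beta_{yb}\}.
\end{equation}
Then $u(\emptyset)=0$, $u(S)\leq\beta$ for all $S$, and $u([k])=\beta$.

\begin{proposition}\label{prop:core}
The behaviour $p$ is local if and only if the core of $u$ is non-empty.
\end{proposition}

\begin{proof}
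Suppose that $p$ is local. Then there is a joint distribution of the outcomes $a$, $c$ and $(b_y)_y$ of all the settings which reproduces $p$. Let $g(a)$ be the probability of the outcomes $a$ and $c=1$. Then $g([k])=\beta$. For all $y$ and $b$, the event $\{a\in S,\ c=1,\ b_y=b\}$ has probability at most $\min\{\alpha_{yb}(S),\beta_{yb}\}$. Summing over $b$ gives $g(S)\leq u(S)$.

Conversely, let $g$ be in the core. It is non-negative, since
$$g(a)=\beta-g([k]\setminus\{a\})\geq\beta-u([k]\setminus\{a\})\geq0.$$
Fix $y$. Consider the network with edges from a source to each $a$ of capacity $g(a)$, from each $a$ to each $b$ of capacity $\alpha_{yb}(a)$, and from each $b$ to a sink of capacity $\beta_{yb}$. A cut is specified by the set $S$ of the $a$'s on the source side and the set $U$ of the $b$'s on the sink side. Its capacity is
$$\beta-g(S)+\sum_{b\in U}\alpha_{yb}(S)+\sum_{b\notin U}\beta_{yb}\ \geq\ \beta-g(S)+u(S)\ \geq\ \beta.$$
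By the max-flow min-cut theorem \cite{FF}, there is a flow of value $\beta$. It saturates all the edges at the source and at the sink. Its values $g_{yb}(a)$ on the middle edges therefore satisfy
\begin{equation}\label{eq:flow}
0\leq g_{yb}(a)\leq\alpha_{yb}(a),\qquad\sum_bg_{yb}(a)=g(a),\qquad\sum_ag_{yb}(a)=\beta_{yb}.
\end{equation}
In particular, $g(a)\leq\alpha(a)$.

Take as hidden variable the pair $(a,c)$, with probability $g(a)$ if $c=1$ and $\alpha(a)-g(a)$ if $c=0$. Alice answers $a$ or $c$, according to her setting. On the setting $y$, Bob answers $b$ with probability
$$\frac{g_{yb}(a)}{g(a)}\quad\text{if }c=1,\qquad\frac{\alpha_{yb}(a)-g_{yb}(a)}{\alpha(a)-g(a)}\quad\text{if }c=0.$$
Hidden variables of probability zero are ignored. By \eqref{eq:flow}, these are probability distributions, and the model reproduces $\alpha_{yb}(a)$ and $\beta_{yb}$. It also reproduces $p(c=0,b|B,y)=\alpha_{yb}([k])-\beta_{yb}$.
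\end{proof}

We can now list the Bell inequalities.

\begin{theorem}\label{thm:inequalities}
A no-signalling behaviour $p$ is local if and only if
\begin{equation}\label{eq:bell}
\sum_S\lambda_S\Big[p(a\in S,\ b\in U_S|A,y_S)+p(c=1,\ b\notin U_S|B,y_S)\Big]\geq p(c=1|B)
\end{equation}
for every minimal balanced weight $\lambda$ on $[k]$, and for every choice of settings $y_S$ and of sets $U_S$ of outcomes of $y_S$.
\end{theorem}

\begin{proof}
The minimum of the bracket over $y_S$ and $U_S$ is $u(S)$. Apply Propositions \ref{prop:BS} and \ref{prop:core}.
\end{proof}

\begin{remark}\label{rem:chsh}
For a partition into two sets, \eqref{eq:bell} is the Clauser--Horne form of the CHSH inequality, applied to coarse-grained outcomes. In general, each inequality involves at most $k$ settings of Bob, and only binary coarse-grainings of them. We do not claim that every inequality in the list defines a facet.
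\end{remark}

\section{The matrix criterion for Bell-locality}\label{sec:criterion}

We now optimize \eqref{eq:bell} over the state and over Bob's measurements.

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Assume that \eqref{eq:criterion} has a solution for every minimal $\lambda$. Consider any shared state $\omega$, with marginal $\rho$ on Alice's side, and any measurements of Bob. Let $E_S$ be the effect of the event $b\in U_S$ for the setting $y_S$, and put $\sigma_S=\Tr_{\mathcal K}[\omega(I\otimes E_S)]$. Then $0\leq\sigma_S\leq\rho$. The bracket in \eqref{eq:bell} equals
\begin{equation}\label{eq:bracket}
\Tr[\sigma_SA_S]+\Tr[(\rho-\sigma_S)B],
\end{equation}
which is at least $\Tr[\sigma_SZ_S]+\Tr[(\rho-\sigma_S)Z_S]=\Tr[\rho Z_S]$. Summing with the weights $\lambda_S$ gives the lower bound $\Tr[\rho B]$. So all the inequalities hold, and the behaviour is local by Theorem \ref{thm:inequalities}.

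For the converse, suppose that \eqref{eq:criterion} has no solution for some minimal $\lambda$. From now on $S$ runs over the support of $\lambda$. The matrix $B$ does not belong to the non-empty convex set
$$\mathcal C=\Big\{\sum_S\lambda_SZ_S\ :\ Z_S\leq A_S,\ Z_S\leq B\Big\}.$$
This set is closed. Indeed, each $Z_S$ is bounded above by $I$, so a bound on the weighted sum also bounds each $Z_S$ from below, and we may pass to convergent subsequences. Hence there is a Hermitian matrix $\rho$ with
\begin{equation}\label{eq:separation}
\sup_{X\in\mathcal C}\Tr[\rho X]<\Tr[\rho B].
\end{equation}
The set $\mathcal C$ is stable under subtraction of positive semidefinite matrices, which forces $\rho\geq0$. The trace is bounded above on $\mathcal C$, so \eqref{eq:separation} survives the addition of a small multiple of $I$ to $\rho$. After normalization, we may assume that $\rho$ is an invertible density matrix.

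Let $H_S=\rho^{1/2}(B-A_S)\rho^{1/2}$. Write $H_S^+$ for its positive part and $\Pi_S$ for the projection onto the range of $H_S^+$. Define
$$Z_S=B-\rho^{-1/2}H_S^+\rho^{-1/2}.$$
Then $Z_S\leq B$, and $Z_S-A_S=\rho^{-1/2}(H_S-H_S^+)\rho^{-1/2}\leq0$. Therefore $\sum_S\lambda_SZ_S\in\mathcal C$.

Let the parties share the unit vector $(\rho^{1/2}\otimes I)\sum_i|ii\rangle$. Give Bob one binary projective measurement for each $S$, with effect $E_S=\Pi_S^{\top}$. Then $\sigma_S=\rho^{1/2}\Pi_S\rho^{1/2}$, and \eqref{eq:bracket} equals
$$\Tr[\rho B]-\Tr[\Pi_SH_S]=\Tr[\rho B]-\Tr H_S^+=\Tr[\rho Z_S].$$
By \eqref{eq:separation}, the inequality \eqref{eq:bell} is violated. Bob has used at most $k$ settings, by Proposition \ref{prop:BS}.
\end{proof}

The weights which are partitions into at most two sets have a familiar meaning.

\begin{corollary}\label{cor:binary}
For the partition $\{[k]\}$, condition \eqref{eq:criterion} is always solvable. For a partition $\{S,S^c\}$, it is solvable if and only if the binary POVMs $A_S$ and $B$ are compatible. In particular, two binary POVMs are Bell-local if and only if they are compatible.
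\end{corollary}

\begin{proof}
In the first case take $Z_{[k]}=B$. The second case is Lemma \ref{lem:comp}(3) for the POVM $(A_S,A_{S^c})$. The last assertion follows from Lemma \ref{lem:three}.
\end{proof}

The last assertion is the theorem of \cite{WPF}. For three outcomes, two more conditions appear.

\begin{corollary}\label{cor:ternary}
Let $A$ have three outcomes. The pair $(A,B)$ is Bell-local if and only if
\begin{enumerate}
\item each binary POVM $A_a$ is compatible with $B$, and
\item for both $K=B$ and $K=I-B$, there are matrices $Y_1,Y_2,Y_3$ with
$$Y_a\geq0,\qquad Y_a\geq A_a+K-I,\qquad Y_1+Y_2+Y_3=K.$$
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{lem:three} and Corollary \ref{cor:binary}, two weights remain to be examined. For the partition into singletons, substitute $Z_{\{a\}}=A_a-Y_a$ in \eqref{eq:criterion}. This gives (2) with $K=I-B$. For the weight $1/2$ on pairs, substitute $Z_{[3]\setminus\{a\}}=B-Y_a$. This gives (2) with $K=B$.
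\end{proof}

\section{Scenarios in which non-locality detects all incompatibility}\label{sec:trine}

We first compute the two thresholds of the trine. Throughout, we use that $N_a$ and $\sigma_Z$ are anticommuting Hermitian unitaries, and that $N_1+N_2+N_3=0$.

\begin{proof}[Proof of Theorem \ref{thm:trine}]
\emph{Compatibility.} Put $r=\sqrt{\eta^2+\mu^2}$ and $M_{a,\pm}=\eta N_a\pm\mu\sigma_Z$, so that $\|M_{a,\pm}\|=r$. If $r\leq1$, the matrices $(I+M_{a,\pm})/6$ form a joint POVM. Conversely, any joint POVM $(G_{a,\pm})$ satisfies
$$2r\geq\sum_{a,\pm}\Tr[G_{a,\pm}M_{a,\pm}]=\eta\sum_a\Tr[T_a^\eta N_a]+\mu\Tr[(2B^\mu-I)\sigma_Z]=2r^2.$$
Hence $r\leq1$.

\emph{Condition (1) of Corollary \ref{cor:ternary}.} By Lemma \ref{lem:comp}(2), the binary POVM $T^\eta_a$ is compatible with $B^\mu$ if and only if $\mu\sigma_Z=D+D'$ with
$$\pm D\leq T_a^\eta,\qquad\pm D'\leq I-T_a^\eta.$$
In an eigenbasis of $N_a$, the two upper bounds are diagonal, with determinants $(1-\eta^2)/9$ and $(4-\eta^2)/9$. In the same basis, $\sigma_Z$ has zero diagonal and off-diagonal entries of modulus one. Lemma \ref{lem:offdiag} therefore gives
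\begin{equation}\label{eq:threshold}
\mu\leq\tfrac13\sqrt{1-\eta^2}+\tfrac13\sqrt{4-\eta^2}.
\end{equation}
Conversely, under \eqref{eq:threshold} we can write $\mu=\zeta+\zeta'$, with $\zeta,\zeta'\geq0$ bounded by the two respective terms. Then $D=\zeta\sigma_Z$ and $D'=\zeta'\sigma_Z$ have the required properties. This is also a special case of the known criterion for two qubit effects \cite{BS}.

\emph{Condition (2) of Corollary \ref{cor:ternary}.} We show that it follows from \eqref{eq:threshold}. For $K=(I\pm\mu\sigma_Z)/2$, take
$$Y_a=\tfrac16\big(I\pm\mu\sigma_Z+\tfrac{2\eta}3N_a\big).$$
Then $\sum_aY_a=K$, and
$$Y_a-(T_a^\eta+K-I)=\tfrac13\big(I\mp\mu\sigma_Z-\tfrac{2\eta}3N_a\big).$$
Both displayed matrices are positive semidefinite as soon as $9\mu^2\leq9-4\eta^2$. Since $(1-\eta^2)(4-\eta^2)\leq(2-\eta^2)^2$, inequality \eqref{eq:threshold} gives
$$9\mu^2\leq5-2\eta^2+2\sqrt{(1-\eta^2)(4-\eta^2)}\leq9-4\eta^2.$$
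Thus the pair is Bell-local exactly when \eqref{eq:threshold} holds.

Finally, $\sqrt{4-\eta^2}>2\sqrt{1-\eta^2}$ for $\eta>0$, so the two thresholds differ.
\end{proof}

\begin{remark}
For $0<\eta<1$, all the effects in the resulting examples are invertible. The phenomenon is therefore not confined to rank-one measurements.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
Corollary \ref{cor:binary} shows that (2) implies (1). Suppose that (2) fails, and consider first $d=2$. Let $T=T^1$ and $B=B^{1/2}$. By Theorem \ref{thm:trine}, the pair $(T,B)$ is incompatible and Bell-local. We use this pair if some $k_x$ is at least $3$.

Otherwise $N\geq3$, and we use the three binary POVMs $T_1$, $T_2$ and $B$. They are Bell-local by Remark \ref{rem:stable}, and we claim that they are incompatible. Let $(G_{ijc})_{i,j,c\in\{0,1\}}$ be a joint POVM, and put $G_{ij}=G_{ij0}+G_{ij1}$. The matrix $G_{11}$ is dominated by $T_1$ and by $T_2$, which have rank one and different ranges. So $G_{11}=0$, and consequently $(G_{10},G_{01},G_{00})=(T_1,T_2,T_3)$. This makes $T$ compatible with $B$, a contradiction.

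In both cases, we reach the prescribed numbers of outcomes and settings by adding zero effects and measurements with a constant outcome. This affects neither property.

For $d>2$, choose a channel $\Lambda$ from $\C^d$ to $\C^2$ which acts as the identity on states supported on a fixed two-dimensional subspace. Replace each effect by its image under the adjoint of $\Lambda$. The new family is Bell-local by Remark \ref{rem:stable}. It is incompatible, because its compression to that subspace is the original family.
\end{proof}

The second case of the proof also gives an analytic example for the result of \cite{BV}.

\section{The gap between the two notions for weak measurements}\label{sec:weak}

To prove Bell-locality for a large class of pairs, we test one particular vector for membership in the core, namely $g(a)=\alpha(a)\beta$. This corresponds to a local model in which the outcomes of Alice's two settings are independent. The required inequality is the following.

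\begin{lemma}\label{lem:scalar}
Let $0\leq m\leq M\leq1$, $\mu\in[0,1]$ and $\ell=(1-\mu)/2$. Write $\hat t=\min\{t,1-t\}$. Let $X$ and $Y$ be random variables with values in $[m,M]$ and $[\ell,1-\ell]$, respectively. Then
$$\E\min\{X,Y\}\geq\E X\cdot\E Y$$
under either of the following assumptions:
\begin{enumerate}
\item $\ell(\hat m+\hat M)\geq\mu(M-m)$;
\item $M-m\leq2\ell^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (1). Write $X=m+(M-m)V$ with $V\in[0,1]$, and put $\tau=\E V$. We have
$$\min\{X,Y\}-XY=\min\{X(1-Y),\,Y(1-X)\}\geq\ell\hat X.$$
The function $t\mapsto\hat t$ is concave, so
$$\E\hat X\geq(1-\tau)\hat m+\tau\hat M\geq\tau(1-\tau)(\hat m+\hat M).$$
By convexity, $|V-\tau|\leq(1-V)\tau+V(1-\tau)$, and hence $\E|V-\tau|\leq2\tau(1-\tau)$. As $|Y-\frac12|\leq\mu/2$, it follows that
$$\E[XY]-\E X\,\E Y=(M-m)\,\E\big[(V-\tau)(Y-\tfrac12)\big]\geq-\mu(M-m)\tau(1-\tau).$$
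Adding the estimates, we obtain
$$\E\min\{X,Y\}-\E X\,\E Y\geq\tau(1-\tau)\big[\ell(\hat m+\hat M)-\mu(M-m)\big]\geq0.$$

Now assume (2), and put $v=M-m$. If $M\leq\ell$, the minimum is always $X$. If $m\geq1-\ell$, it is always $Y$. The conclusion is immediate in both cases. Otherwise $M>\ell$ and $m<1-\ell$, so that $\hat m$ and $\hat M$ are at least $\ell-v$. Then
$$\ell(\hat m+\hat M)-\mu v\geq2\ell(\ell-v)-(1-2\ell)v=2\ell^2-v\geq0,$$
and (1) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weak}]
(1) Necessity follows from Lemmas \ref{lem:comp}(2) and \ref{lem:offdiag}. Conversely, suppose that the linear map $(D_a)_a\mapsto\sum_aD_a$ is onto, where each $D_a$ is supported on the range of $A_a$. The constraints $\pm D_a\leq A_a$ define a neighbourhood of zero in its domain. The image of this neighbourhood is a neighbourhood of zero, and Lemma \ref{lem:comp}(2) applies.

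(2) and (3). Let $B$ be $\mu$-weak, and let $m_S$ and $M_S$ be the extreme eigenvalues of $A_S$. We claim that $(A,B)$ is Bell-local if, for every $S$, the numbers $m_S$ and $M_S$ satisfy one of the assumptions of Lemma \ref{lem:scalar}.

Fix a shared state and a setting $y$ of Bob. His random outcome $b$ leaves Alice in a normalized state $\rho_b$. Put $X=\Tr[\rho_bA_S]$ and $Y=\Tr[\rho_bB]$. Then $X\in[m_S,M_S]$ and $Y\in[\ell,1-\ell]$, so
$$\sum_b\min\{\alpha_{yb}(S),\beta_{yb}\}=\E\min\{X,Y\}\geq\E X\,\E Y=\alpha(S)\beta.$$
This holds for every $y$ and $S$. Thus $g(a)=\alpha(a)\beta$ belongs to the core of the function \eqref{eq:u}, and the claim follows from Proposition \ref{prop:core}.

If $0\leq\mu\leq1-\sqrt{2w}$, then $M_S-m_S\leq w\leq2\ell^2$ for every $S$. This proves (3).

Suppose next that, for every $S$, one of $A_S$ and $I-A_S$ is invertible. This says that $(m_S,M_S)\neq(0,1)$. So either $m_S=M_S$ or $\hat m_S+\hat M_S>0$. In both cases, assumption (1) of the lemma holds for all small $\mu$. There are finitely many sets $S$, so $\mu_{\rm loc}(A)>0$.

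Conversely, suppose that there are unit vectors $e,f$ with $A_Se=0$ and $A_Sf=f$. They are orthogonal. For $\mu\in(0,1]$, define a $\mu$-weak measurement by
$$2B-I=\mu\big(|e\rangle\langle f|+|f\rangle\langle e|\big).$$
If $(A,B)$ were Bell-local, Corollary \ref{cor:binary} and Lemma \ref{lem:comp}(2) would give $2B-I=D+D'$, with $\pm D\leq A_S$ and $\pm D'\leq I-A_S$. Lemma \ref{lem:offdiag} would then give $\langle e,Df\rangle=\langle e,D'f\rangle=0$, which is impossible. This proves (2).

For the last assertion, let $\gamma_0,\dots,\gamma_L$ be anticommuting Hermitian unitaries. Consider the POVM with $2L$ outcomes
$$A_{j,\pm}=\frac{I\pm\gamma_j}{2L},\qquad j\in[L].$$
Each $A_S$ equals $\big(|S|\,I+\sum_jc_j\gamma_j\big)/(2L)$ with $c_j\in\{-1,0,1\}$. Since $\|\sum_jc_j\gamma_j\|\leq\sqrt L$, we have $w\leq L^{-1/2}$. By (3),
$$\mu_{\rm loc}(A)\geq1-(4/L)^{1/4}.$$
On the other hand, $\gamma_0$ exchanges the two eigenspaces of $\gamma_j$. So $\Tr[D\gamma_0]=0$ whenever $D$ is supported on the range of some $A_{j,\pm}$. Hence $\gamma_0$ is not a sum of such matrices, and $\mu_{\rm c}(A)=0$ by (1).
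\end{proof}

\begin{example}
Let $A$ consist of $k$ rank-one effects on $\C^d$, any $d$ of whose ranges span $\C^d$. Suppose that $2d-1\leq k<d^2$. For every $S$, one of $S$ and $S^c$ has at least $d$ elements, so $\mu_{\rm loc}(A)>0$. Since $\sum_a(\rank A_a)^2=k<d^2$, we have $\mu_{\rm c}(A)=0$. Thus every such POVM belongs to an incompatible Bell-local pair. The trine is the case $d=2$, $k=3$.
\end{example}

\section{The number of parties needed to detect incompatibility}\label{sec:parties}

A behaviour of $n$ parties is local if it is a convex combination of products of $n$ one-party response functions. We start with a general local model. Here it is convenient to label binary outcomes by $\pm1$.

\begin{proposition}\label{prop:many}
Suppose that each party $i\in[n]$ has an arbitrary POVM $A^{(i)}$ and a $\mu$-weak binary POVM $(I\pm O_i)/2$. If $(1+\mu)^n\leq2$, then every $n$-party state $\omega$ gives a local behaviour.
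\end{proposition}

\begin{proof}
For $U\subseteq[n]$ and a string of outcomes $a=(a_1,\dots,a_n)$, put
$$P_U(a)=\Tr\Big[\omega\Big(\bigotimes_{i\in U}I\otimes\bigotimes_{i\notin U}A^{(i)}_{a_i}\Big)\Big],\qquad
R_U(a)=\Tr\Big[\omega\Big(\bigotimes_{i\in U}O_i\otimes\bigotimes_{i\notin U}A^{(i)}_{a_i}\Big)\Big].$$
Neither quantity depends on the coordinates of $a$ in $U$, and $|R_U|\leq\mu^{|U|}P_U$. For $c\in\{\pm1\}^n$, write $c^U=\prod_{i\in U}c_i$ and define
$$q(a,c)=2^{-n}P_\emptyset(a)\sum_{U\subseteq[n]}c^U\,\frac{R_U(a)}{P_U(a)}.$$
We set $q(a,c)=0$ if $P_\emptyset(a)=0$; otherwise all the denominators are positive. The term $U=\emptyset$ of the sum equals $1$. The other terms have total absolute value at most $(1+\mu)^n-1\leq1$. Hence $q\geq0$.

Let $S$ be the set of parties who choose the binary setting. Sum $q$ over $c_i$ for $i\notin S$, and over $a_i$ for $i\in S$. The first summation removes the terms with $U\not\subseteq S$. In the term of index $U\subseteq S$, summing over the coordinates of $a$ in $U$ turns $P_\emptyset R_U/P_U$ into $R_U$; this is also correct when $P_U=0$, since then $R_U=0$. After the remaining summations we obtain
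$$2^{-|S|}\sum_{U\subseteq S}c^U\,\Tr\Big[\omega\Big(\bigotimes_{i\in U}O_i\otimes\bigotimes_{i\in S\setminus U}I\otimes\bigotimes_{i\notin S}A^{(i)}_{a_i}\Big)\Big]
=\Tr\Big[\omega\Big(\bigotimes_{i\in S}\frac{I+c_iO_i}2\otimes\bigotimes_{i\notin S}A^{(i)}_{a_i}\Big)\Big].$$
So $q$ is a joint distribution of all the outcomes with the correct marginals. It is therefore a local model.
\end{proof}

For the upper bound we use the following result.

\begin{theorem}[\cite{PGQ}]\label{thm:PGQ}
For every incompatible finite family of qubit POVMs, there are an integer $n$ and an $n$-qubit state which gives a non-local behaviour when all the parties use this family.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:parties}]
Proposition \ref{prop:many} gives $(1+\mu)^{n(\mu)}>2$. Hence $n(\mu)>\ln2/\ln(1+\mu)\geq(\ln2)/\mu$.

By Theorems \ref{thm:trine} and \ref{thm:PGQ}, the number $n_0=n(1/2)$ is finite. Choose an odd integer $m$ with $3/\mu^2\leq m\leq5/\mu^2$. Encode one qubit in a block of $m$ parties by
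$$|0\rangle\mapsto|0\rangle^{\otimes m},\qquad|1\rangle\mapsto|1\rangle^{\otimes m}.$$
We show that the block can simulate the pair $(T^1,B^{1/2})$ on the encoded qubit.

With $\zeta=e^{2\pi i/3}$, the trine is
$$T^1_a=\tfrac13\big(I+\zeta^{-a}|0\rangle\langle1|+\zeta^a|1\rangle\langle0|\big).$$
Let all the parties of the block measure it, and add their outcomes modulo $3$. Each value $a$ comes from $3^{m-1}$ strings. On the code space, the effect of each such string has diagonal entries $3^{-m}$ and off-diagonal entries $3^{-m}\zeta^{\mp a}$. So the resulting measurement is again $T^1$.

Now let all the parties of the block measure $B^\mu$, and take the majority. On the code space this is $B^{\mu'}$, where Hoeffding's inequality gives
$$\mu'\geq1-2e^{-m\mu^2/2}\geq1-2e^{-3/2}>\tfrac12.$$
A suitable random flip of the result turns it into $B^{1/2}$.

Take an $n_0$-qubit state which is non-local for $(T^1,B^{1/2})$, and encode each of its qubits in a block. A local model for the $mn_0$ parties would give a local model for the $n_0$ blocks, and none exists. Therefore $n(\mu)\leq mn_0\leq5n_0/\mu^2$.
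\end{proof}

\section{Conclusion}

For a binary measurement and an arbitrary one, both compatibility and Bell-locality are expressed by the set function $S\mapsto A_S$ and the effect $B$. Compatibility is the existence of a matrix-valued point of the core, as in Lemma \ref{lem:comp}(3). Bell-locality is the matrix-valued balancedness condition \eqref{eq:criterion}. For numbers, the Bondareva--Shapley theorem makes these two conditions equivalent. For matrices, they separate as soon as there are three outcomes, and so the equivalence between incompatibility and non-locality is special to two binary measurements.

We leave two questions open. Our exact criterion requires one of the two measurements to be binary, because this is what reduces each setting of Bob to a flow problem. We have no comparable description when both measurements have at least three outcomes. Also, the bounds of Theorem \ref{thm:parties} do not match, so the order of growth of $n(\mu)$ remains to be determined.

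\end{document}
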